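\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{mainresult}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Aut}{Aut}
\let\setminus=\smallsetminus

\begin{document}

\title{Short proofs for canonical decompositions of chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jacobs and Knappe that, for $r\ge3$, a finite connected graph $G$ is $r$-locally chordal exactly when all bags of its canonical graph-decomposition $\cH_r(G)$ are cliques. We also obtain their canonical version of Halin's theorem with no tangle theory: the cliques of a connected, locally finite, chordal graph are the nodes of an explicit tree that every automorphism preserves.
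\end{abstract}

\maketitle

\section{Introduction}

\subsection{Locally chordal graphs and their global structure}

Diestel, Jacobs, Knappe and Kurkofka \cite{DJKK} use coverings to tell the local structure of a graph $G$ from its global structure. Their \emph{$r$-local covering} $p_r\colon G_r\to G$ reproduces the balls of radius $r/2$ and unfolds everything else. Projecting a canonical tree-decomposition $\cT(G_r)$ of the cover back to $G$ yields the graph-decomposition $\cH_r(G)$ that displays the $r$-global structure of $G$. As in \cite{JK}, we take $\cT(G_r)$ to be the decomposition built from bottlenecks in \cite{JKK}.

A graph is \emph{chordal} if it has no induced cycle of length at least four, and \emph{$r$-locally chordal} if its balls of radius $r/2$ are chordal \cite{AKK}. A decomposition is \emph{into cliques} if each bag consists of pairwise adjacent vertices. Our aim is a short proof of the main theorem of Jacobs and Knappe:

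\begin{mainresult}[\cite{JK}]\label{thm:main}
For every integer $r\ge3$ and every finite, connected graph $G$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $G$ is $r$-locally chordal.
\item $\cH_r(G)$ is into cliques.
\end{enumerate}
\end{mainresult}

\subsection{Chordal graphs and canonical tree-decompositions}

Finite chordal graphs have tree-decompositions into cliques \cite{Gav}, and by a theorem of Halin \cite{Hal} so do all chordal graphs without infinite cliques. Pitz, Real and Schaut \cite{PRS} recently gave a short greedy proof of a stronger result, but its choices need not respect the symmetries of the graph. Behind Theorem~\ref{thm:main} lies a version that does.

\begin{mainresult}[\cite{JK}]\label{thm:chordal}
A connected, locally finite graph $G$ has a canonical tree-decomposition into cliques if and only if it is chordal. In that case, $\cT(G)$ is such a decomposition.
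\end{mainresult}

For covering graphs, one can ask for maximal cliques as bags if only the deck transformations have to be respected.

\begin{mainresult}[\cite{JK}]\label{thm:maximal}
Let $p\colon\hat G\to G$ be a normal covering of connected, locally finite graphs, with group of deck transformations $\Gamma(p)$. If $\hat G$ is chordal, then it has a $\Gamma(p)$-canonical tree-decomposition whose bags are its maximal cliques, each occurring once.
\end{mainresult}

We reprove both theorems in full. Moreover, Theorem~\ref{thm:maximal} and the existence statement of Theorem~\ref{thm:chordal} follow from an elementary construction. Let $\cK(G)$ be the graph on the non-empty cliques of $G$ in which each clique $S$ is joined to $S\cup c(C)$ for every component $C$ of the common neighbourhood of $S$. Here $c(C)$ is the clique that remains of $C$ when its simplicial vertices are peeled off in rounds (see Section~\ref{sec:explicit}).

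\begin{mainresult}\label{thm:explicit}
If $G$ is connected, locally finite and chordal, then $\cK(G)$ is a tree. With every node as its own bag, it is a canonical tree-decomposition of $G$ into cliques.
\end{mainresult}

\subsection{On the proofs}

To show that $\cT(G)$ is into cliques, Jacobs and Knappe first prove that it efficiently distinguishes all maximal cliques. This takes the infinite version of Menger's theorem, a bound on the size of efficient separators, and their tightness. They then find a minimal separator inside a supposedly incomplete part, extend it to two maximal cliques, and transfer the separator to $G$.

We keep one idea from that last step: two cliques whose intersection separates them have no other efficient separator. Our observation is that two non-adjacent vertices $u,v$ supply such cliques directly in $G$, namely $S\cup\{u\}$ and $S\cup\{y\}$ for some $S\subseteq N(u)$ and some vertex $y$ on the side of $v$. Maximal cliques, Menger's theorem and the analysis of parts then become unnecessary.

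For the converse in Theorem~\ref{thm:main}, the proof in \cite{JK} lifts cliques to $G_r$ and studies tree-decompositions into disjoint unions of cliques. We use instead that some bag contains three consecutive vertices of any given cycle. Both proofs need the theorem of Abrishami, Knappe and Kobler \cite{AKK} that $G$ is $r$-locally chordal if and only if $G_r$ is chordal. It is quoted in \cite{JK}, and we include a short proof.

Since Theorem~\ref{thm:main} concerns one particular decomposition, we have to quote the basic properties of the objects that define it. These are \ref{N1}--\ref{N3} in Section~\ref{sec:bottlenecks} and \ref{C1}--\ref{C2} in Section~\ref{sec:coverings}. None of them involves chordality, and the proof in \cite{JK} rests on them too, in the case of \ref{C2} through \cite{AKK}. We quote nothing else for Theorem~\ref{thm:main}.

The closest precursor of Theorem~\ref{thm:explicit} that we know is the work of Hofer-Temmel and Lehner \cite{HL}, who assemble the clique trees of a locally finite chordal graph from independent finite choices. For finite graphs, Elberfeld and Schweitzer \cite{ES} build isomorphism-invariant decompositions with clique separators as additional nodes. By admitting all cliques as nodes, we reduce each local choice to picking one clique in a finite connected chordal graph, which can be done canonically.

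\subsection{Structure of the paper}

Section~\ref{sec:background} collects definitions and three standard lemmas. Section~\ref{sec:td} contains the proofs of Theorems~\ref{thm:chordal}, \ref{thm:explicit} and~\ref{thm:maximal}, and Section~\ref{sec:gd} that of Theorem~\ref{thm:main}. A reader interested only in Theorem~\ref{thm:main} may skip Sections~\ref{sec:explicit} and~\ref{sec:maximal}.

\section{Background}\label{sec:background}

Graphs are simple, and covering graphs are connected. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and $N[u]$ for $N(u)\cup\{u\}$. In a locally finite graph, all cliques are finite and every vertex lies in only finitely many of them.

\subsection{Induced paths and tight separations}

\begin{lemma}\label{lem:fan}
Let $P$ be an induced path in a chordal graph. A vertex $s\notin P$ that is adjacent to both ends of $P$ is adjacent to all vertices of $P$.
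\end{lemma}

\begin{proof}
Otherwise $P$ has a subpath of length at least two on which $s$ is adjacent to the ends only. Together with $s$ it forms an induced cycle of length at least four.
\end{proof}

A \emph{separation} of $G$ is a pair $\{A,B\}$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{separator} is $A\cap B$, and its \emph{order} is $|A\cap B|$. It is \emph{tight} if each of $A\setminus B$ and $B\setminus A$ contains a component $C$ of $G-(A\cap B)$ with $N(C)=A\cap B$.

\begin{lemma}[Dirac \cite{Dir}]\label{lem:dirac}
In a chordal graph, the separator of a tight separation is a clique.
\end{lemma}

\begin{proof}
If two of its vertices were non-adjacent, then shortest paths between them through the two components would form an induced cycle of length at least four.
\end{proof}

\subsection{Tree-decompositions}

A \emph{tree-decomposition} of $G$ consists of a tree $T$ and \emph{bags} $V_t\subseteq V(G)$, one for each node $t$, with two properties. Every vertex and every edge of $G$ lies in some bag, and for every vertex $v$ the nodes $t$ with $v\in V_t$ span a subtree $T_v$. Each edge $f$ of $T$ \emph{induces} a separation of $G$, whose sides are the unions of the bags over the two components of $T-f$. In particular, every bag is contained in one of these sides.

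For $\Gamma\le\Aut(G)$, the decomposition is \emph{$\Gamma$-canonical} if $\Gamma$ acts on $T$ so that $V_{\gamma t}=\gamma(V_t)$ for all $\gamma$ and $t$. It is \emph{canonical} if this holds for $\Gamma=\Aut(G)$.

The next proof is the usual way of finding a simplicial vertex in an intersection graph of subtrees.

\begin{lemma}\label{lem:ear}
For every tree-decomposition of a graph $G$ and every cycle $O$ in $G$, some bag contains three consecutive vertices of $O$.
\end{lemma}

\begin{proof}
Root $T$, and let $t_v$ be the node of $T_v$ nearest to the root. Choose $y\in O$ with $t_y$ as far from the root as possible. If $x$ is a neighbour of $y$ on $O$, then $T_x$ and $T_y$ share a node $t$. Both $t_x$ and $t_y$ lie on the path from the root to $t$, and by the choice of $y$ the node $t_y$ lies between $t_x$ and $t$. Hence $t_y\in T_x$. So $V_{t_y}$ contains $y$ and both its neighbours on $O$.
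\end{proof}

\subsection{The decomposition $\cT(G)$}\label{sec:bottlenecks}

Let $G$ be connected and locally finite. A \emph{bottleneck} is a non-empty set of tight separations of the same finite order that satisfies a closure axiom \cite[\S3]{JKK}, which we shall not need. Proceeding by increasing order, the construction in \cite{JKK} selects from each bottleneck the separations that are nested with those of smaller order already selected and, subject to this, cross the fewest separations in bottlenecks of their own order. Let $\cN(G)$ be the set of all selected separations.

A separation $\{A,B\}$ \emph{distinguishes} two sets $Y$ and $Z$ if, after naming its sides suitably, $Y\subseteq A$ and $Z\subseteq B$. It does so \emph{efficiently} if it has minimum order among such separations. We use the following facts.\footnote{The first two are from \cite[\S3]{JKK}. They are Theorem~3.7 and Example~3.4 in the numbering quoted in \cite{JK}; the example has number 3.5 in the current version. The third is \cite[Lemma~2.7]{EKT}, with $\cT(N)$ as in \cite[\S2]{JKK}.}

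\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} $\cN(G)$ is a nested, $\Aut(G)$-invariant set of tight separations that meets every bottleneck.
\item\label{N2} If two cliques $Y,Z$ are distinguished by a separation of order less than $\min\{|Y|,|Z|\}$, then the separations that distinguish them efficiently form a bottleneck.
\item\label{N3} Let $N$ be a nested, $\Aut(G)$-invariant set of tight separations such that each vertex lies in the separators of only finitely many of them. Then $N$ defines a canonical tree-decomposition $\cT(N)$ whose edges induce precisely the separations in $N$.
\end{enumerate}

By definition, $\cT(G):=\cT(\cN(G))$.

\section{Decomposing chordal graphs canonically}\label{sec:td}

\subsection{Proof of Theorem~\ref{thm:chordal}}

The following lemma provides the cliques to which we apply \ref{N2}. It is a variant of a folklore fact, and the exchange argument is the usual one; compare \cite[Lemma~14]{HL} and \cite[Lemma~2.1]{PRS}.

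\begin{lemma}\label{lem:twocliques}
Let $u$ be a vertex of a locally finite, chordal graph $G$, let $C$ be a component of $G-N[u]$, and put $S:=N(C)$. Then there is a vertex $y\in C$ such that $S\cup\{u\}$ and $S\cup\{y\}$ are cliques.
\end{lemma}

\begin{proof}
The set $S$ is contained in $N(u)$, and hence finite. Choose $y\in C$ with as many neighbours in $S$ as possible, and suppose that $y$ is not adjacent to some $s\in S$. Let $y\dots zs$ be a shortest $y$--$s$ path in $G[C\cup\{s\}]$. As $u$ has no neighbour in $C$, the path $y\dots zsu$ is induced. Every neighbour of $y$ in $S$ lies outside this path and is adjacent to both its ends, so it is adjacent to $z$ by Lemma~\ref{lem:fan}. Since $z$ is also adjacent to $s$, this contradicts the choice of $y$.

Thus $y$, like $u$, is adjacent to all of $S$. Distinct $s,s'\in S$ are adjacent, as otherwise $usys'$ would be an induced cycle.
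\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chordal}]
If $G$ has a tree-decomposition into cliques, then Lemma~\ref{lem:ear} gives a chord in every cycle of length at least four.

Now let $G$ be chordal. By \ref{N1} and Lemma~\ref{lem:dirac}, the separators of $\cN(G)$ are cliques. Each vertex lies in finitely many cliques. Each clique is the separator of finitely many separations, because its deletion leaves finitely many components. So \ref{N3} applies, and $\cT(G)$ is a canonical tree-decomposition whose edges induce the separations in $\cN(G)$.

Let $u,v$ be distinct and non-adjacent; we show that they share no bag. Let $C$ be the component of $G-N[u]$ containing $v$, and take the cliques $Y=S\cup\{u\}$ and $Z=S\cup\{y\}$ from Lemma~\ref{lem:twocliques}. Every separation distinguishing $Y$ and $Z$ has $S=Y\cap Z$ in its separator, and $\{V(G)\setminus C,\,C\cup S\}$ distinguishes them with separator exactly $S$. Hence all their efficient distinguishers have separator $S$, and $|S|<|Y|=|Z|$.

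By \ref{N2} and \ref{N1}, some $\{A,B\}\in\cN(G)$ therefore satisfies $A\cap B=S$, $u\in A\setminus B$ and $y\in B\setminus A$. Since $C$ is connected and avoids $S$, also $v\in B\setminus A$. Every bag lies in $A$ or in $B$, so none contains both $u$ and $v$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}}\label{sec:explicit}

This section does not use \ref{N1}--\ref{N3}. A vertex is \emph{simplicial} if its neighbours form a clique, and every non-empty finite chordal graph has such a vertex \cite{Dir}. We first recall the well-known analogue of the centre of a tree.

Let $H$ be a non-empty, finite, connected, chordal graph. If $H$ is complete, put $c(H):=V(H)$. Otherwise delete all simplicial vertices of $H$ at once to obtain a smaller graph $H'$. No inner vertex of an induced path is simplicial. Hence $H'$ is non-empty, because $H$ has an induced path of length two, and connected, because it contains all shortest paths of $H$ between its vertices. Put $c(H):=c(H')$. Then $c(H)$ is a non-empty clique of $H$, and every isomorphism $H\to H^*$ maps $c(H)$ onto $c(H^*)$.

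\begin{construction}
Let $G$ be connected, locally finite and chordal. For a clique $S$, let $L(S)$ be the subgraph induced by the vertices outside $S$ that are adjacent to all of $S$. It is finite if $S\ne\emptyset$. The nodes of $\cK(G)$ are the non-empty cliques of $G$. For every node $S$ and every component $C$ of $L(S)$, we join $S$ to $S\cup c(C)$.
\end{construction}

For example, if $G$ is a tree, then $\cK(G)$ is obtained by subdividing each of its edges once. If $G$ is complete, then $\cK(G)$ is a star with centre $V(G)$.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
For a clique $S$, let $\cK_S$ be the subgraph of $\cK:=\cK(G)$ induced by the nodes that contain $S$.

\begin{claim}\label{cl:connected}
Every $\cK_S$ is connected, including $\cK_\emptyset=\cK$.
\end{claim}

For non-empty $S$ we apply induction on the finite number of cliques containing $S$. Let $C$ be a component of $L(S)$. The graphs $\cK_{S\cup\{x\}}$ with $x\in C$ are connected by induction. If $xy$ is an edge of $C$, then the graphs for $x$ and $y$ share the node $S\cup\{x,y\}$. So the union of these graphs is connected, and it contains the neighbour $S\cup c(C)$ of $S$. Every node of $\cK_S$ other than $S$ lies in such a union, so $\cK_S$ is connected.

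Likewise, $\cK=\bigcup_{x\in V(G)}\cK_{\{x\}}$ is connected because $G$ is. This proves Claim~\ref{cl:connected}.

\begin{claim}\label{cl:acyclic}
$\cK$ contains no cycle.
\end{claim}

Suppose that $O$ is a cycle in $\cK$, and let $S$ be a node of $O$ of minimum size. Of two adjacent nodes, one properly contains the other. So the neighbours of $S$ on $O$ are $S\cup c(C)$ and $S\cup c(C')$ for distinct components $C,C'$ of $L(S)$.

For every node $X$ of the path $O-S$, the clique $X\setminus S$ is non-empty by the choice of $S$. For consecutive nodes, one of these cliques contains the other. Their union is therefore connected in $G-S$, and it meets both $C$ and $C'$. A shortest $C$--$C'$ path in $G-S$ is induced, and its ends are adjacent to all of $S$. By Lemma~\ref{lem:fan} it lies in $L(S)$, contradicting $C\ne C'$. This proves Claim~\ref{cl:acyclic}.

\medskip
Thus $\cK$ is a tree. Every vertex and every edge of $G$ is a bag, and the nodes containing a vertex $v$ span the subtree $\cK_{\{v\}}$. Finally, an automorphism $\gamma$ of $G$ maps $L(S)$ onto $L(\gamma(S))$ and $c(C)$ onto $c(\gamma(C))$. So $S\mapsto\gamma(S)$ is the required action on $\cK$.
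\end{proof}

\subsection{Proof of Theorem~\ref{thm:maximal}}\label{sec:maximal}

As in \cite{JK}, we contract edges of a canonical decomposition and use that $\Gamma(p)$ acts freely on cliques. In $\cK(\hat G)$ all contractions can be made at once.

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
Suppose that $\gamma\in\Gamma(p)$ maps a non-empty clique to itself. Since $p$ is injective on cliques, $\gamma$ fixes a vertex, and so it is the identity.

Every non-maximal clique $S\ne\emptyset$ has a neighbour $S^+\supsetneq S$ in $\cK(\hat G)$. Choose one for a representative $S$ of each $\Gamma(p)$-orbit of such cliques, and put $\gamma(S)^+:=\gamma(S^+)$. This is well defined by the previous paragraph. For every node $S$, the sequence $S,S^+,S^{++},\dots$ ends in a maximal clique $m(S)$.

For a maximal clique $X$, the nodes $S$ with $m(S)=X$ span a subtree. It contains $X$, and all its nodes are subsets of $X$. Contract each of these subtrees to one node with bag $X$. The result is a tree-decomposition with every maximal clique as a bag exactly once and no other bags. It is $\Gamma(p)$-canonical because $m$ commutes with $\Gamma(p)$.
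\end{proof}

\section{Decomposing locally chordal graphs via coverings}\label{sec:gd}

\subsection{Background: local coverings and $\cH_r(G)$}\label{sec:coverings}

The \emph{ball} $B(v,r/2)$ consists of the vertices at distance at most $r/2$ from $v$ and the edges $xy$ with $d(v,x)+d(v,y)<r$. It contains every cycle of length at most $r$ through $v$. For $r\ge3$, the graph induced by $N[v]$ is an induced subgraph of it.

Let $G$ be connected. The $r$-local covering $p_r\colon G_r\to G$ is the covering whose characteristic subgroup is generated by the closed walks that run to a cycle of length at most $r$, once around it, and back the same way. It has the following properties \cite[Lemmas~4.2--4.4 and~4.6]{DJKK}, where sums of edge sets are taken modulo~$2$.

\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} For every vertex $v$ of $G_r$, the map $p_r$ restricts to an isomorphism from $B(v,r/2)$ onto $B(p_r(v),r/2)$.
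\item\label{C2} Every cycle of $G_r$ is a finite sum of cycles of length at most $r$.
\end{enumerate}

The graph-decomposition $\cH_r(G)$ is obtained by \emph{folding} $\cT(G_r)=(T,(V_t)_{t\in T})$ along $p_r$ \cite[Construction~3.8]{DJKK}. Its model graph is $T/\Gamma(p_r)$, and the bag at the orbit of $t$ is $p_r(V_t)$.

\subsection{Chordal covers}

The proof of the next theorem follows the route of \cite{AKK} through the cycle space.

\begin{theorem}[Abrishami, Knappe and Kobler \cite{AKK}]\label{thm:cover}
For $r\ge3$, a connected graph $G$ is $r$-locally chordal if and only if $G_r$ is chordal.
\end{theorem}

\begin{proof}
By \ref{C1}, the graphs $G$ and $G_r$ have the same $r/2$-balls, so we work in $G_r$.

Suppose first that these balls are chordal. In a chordal graph, splitting along chords writes every cycle as a sum of triangles. By \ref{C2}, every cycle of $G_r$ is thus a sum of triangles. Assume that $O$ is an induced cycle of length at least four, and write it as a sum of triangles whose union has as few vertices as possible. Let $U$ be the set of these vertices.

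As $V(O)$ spans no triangle, there is some $v\in U\setminus V(O)$. Let $F$ be the sum of those of our triangles that contain $v$. Neither $O$ nor the other triangles have an edge at $v$, so $F$ has none. Hence $F$ is an edge set with even degrees, and so a sum of cycles, in $G_r[U\cap N(v)]$. This graph is chordal, so $F$ is a sum of triangles in it. Substituting these for the triangles at $v$ contradicts the choice of $U$.

Conversely, let $G_r$ be chordal, and let $O$ be a cycle of length at least four in a ball $B=B(v,r/2)$. If no vertex of $O$ has distance exactly $r/2$ from $v$, then any chord of $O$ in $G_r$ lies in $B$. Otherwise some $x\in O$ has distance $k=r/2\ge2$ from $v$, and its neighbours $a,b$ on $O$ have distance $k-1$. Take a shortest $a$--$b$ path whose inner vertices have distance less than $k-1$ from $v$. This path is induced, and $x$ is adjacent to its ends but to no inner vertex. By Lemma~\ref{lem:fan} it is a single edge $ab$, which is a chord of $O$ in $B$.
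\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
(i)$\to$(ii): By Theorem~\ref{thm:cover}, the connected, locally finite graph $G_r$ is chordal. By Theorem~\ref{thm:chordal}, $\cT(G_r)$ is a canonical tree-decomposition into cliques. The homomorphism $p_r$ maps cliques to cliques, so $\cH_r(G)$ is into cliques.

(ii)$\to$(i): Let $O$ be a cycle of length at least four in $G_r$. By Lemma~\ref{lem:ear}, some bag $V_t$ of $\cT(G_r)$ contains three consecutive vertices $x,y,z$ of $O$. The vertices $p_r(x)$ and $p_r(z)$ are distinct neighbours of $p_r(y)$, and they are adjacent because $p_r(V_t)$ is a clique. Since $r\ge3$, the edge between them lies in $B(p_r(y),r/2)$. By \ref{C1}, $xz$ is an edge of $G_r$, and hence a chord of $O$. So $G_r$ is chordal, and $G$ is $r$-locally chordal by Theorem~\ref{thm:cover}.
\end{proof}

The proof uses only that $G$ is connected and locally finite. It therefore also gives the extension noted in \cite{JK}: such a graph is $r$-locally chordal if and only if $\cH_r(G)$ exists and is into cliques.

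\begin{thebibliography}{DJKK22}

\bibitem[AKK25]{AKK} T.~Abrishami, P.~Knappe and J.~Kobler, \emph{Locally chordal graphs}, arXiv:2501.17320.

\bibitem[DJKK22]{DJKK} R.~Diestel, R.~W.~Jacobs, P.~Knappe and J.~Kurkofka, \emph{Canonical graph decompositions via coverings}, arXiv:2207.04855.

\bibitem[Dir61]{Dir} G.~A.~Dirac, \emph{On rigid circuit graphs}, Abh. Math. Sem. Univ. Hamburg \textbf{25} (1961), 71--76.

\bibitem[EKT22]{EKT} C.~Elbracht, J.~Kneip and M.~Teegen, \emph{Trees of tangles in infinite separation systems}, Math. Proc. Cambridge Philos. Soc. \textbf{173} (2022), 297--327.

\bibitem[ES15]{ES} M.~Elberfeld and P.~Schweitzer, \emph{Canonizing graphs of bounded tree width in logspace}, arXiv:1506.07810.

\bibitem[Gav74]{Gav} F.~Gavril, \emph{The intersection graphs of subtrees in trees are exactly the chordal graphs}, J. Combin. Theory Ser. B \textbf{16} (1974), 47--56.

\bibitem[Hal64]{Hal} R.~Halin, \emph{\"Uber simpliziale Zerf\"allungen beliebiger (endlicher oder unendlicher) Graphen}, Math. Ann. \textbf{156} (1964), 216--225.

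\bibitem[HL18]{HL} C.~Hofer-Temmel and F.~Lehner, \emph{Clique trees of infinite locally finite chordal graphs}, Electron. J. Combin. \textbf{25} (2018).

\bibitem[JK25]{JK} R.~W.~Jacobs and P.~Knappe, \emph{Canonical tree-decompositions of chordal graphs}, arXiv:2512.18480.

\bibitem[JKK25]{JKK} R.~W.~Jacobs, P.~Knappe and J.~Kurkofka, \emph{Canonical graph decompositions via local separations}, arXiv:2501.16170.

\bibitem[PRS26]{PRS} M.~Pitz, L.~Real and R.~Schaut, \emph{On tree-decompositions for infinite chordal graphs}, arXiv:2603.24305.

\end{thebibliography}

\end{document}
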